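\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\wt}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\dimH}{\dim_{\mathrm H}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\title[Spectral dimension of Pascal adic transformations]
{Dimension drop for the spectral measures\\ of Pascal adic transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37A30; Secondary 28A78, 42A05, 60K35}
\keywords{Pascal automorphism, adic transformation, spectral measure,
Hausdorff dimension, Fourier decay, twisted ergodic sum}

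\begin{document}

\begin{abstract}
For every nondegenerate Bernoulli measure and every ordering of the
Pascal graph, we prove that all spectral measures of the adic
transformation are carried by one set of Hausdorff dimension less than
one. No nonzero square-integrable function has correlations that decay
faster than a certain fixed power of the logarithm. At almost every
frequency, twisted ergodic sums of cylinder functions save a power over
square-root cancellation. The proofs compare the towers with a block of
fixed length in which the binomial coefficients are replaced by
polynomials. Products of test functions show that the exponential sums
of this block are usually smaller than a large negative power of its
length. A separation argument transfers the estimate to the towers and
gives exponential decay of their normalized $L^1$ norms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

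Fix $0<p<1$ and put $q=1-p$. Let $\mu$ be the product measure on
$X=\{0,1\}^{\mathbb N}$ under which the letters $0$ and $1$ have
probabilities $p$ and $q$. The Pascal automorphism is the ergodic
transformation of $(X,\mu)$ given by
\begin{equation}\label{eq:pascal}
 T(0^i1^j10\,\zeta)=1^j0^i01\,\zeta\qquad(i,j\ge0,\ \zeta\in X).
\end{equation}
It appears in the work of Hajian, Ito and Kakutani~\cite{HIK} and is a
basic example of an adic transformation in the sense of
Vershik~\cite{V81,V11}.

We allow arbitrary orderings of the Pascal graph, as in~\cite{FPS}.
The \emph{vertex} of a word with $a$ zeros and $b$ ones is $(a,b)$.
An \emph{ordering} declares, at each vertex, one letter to be
\emph{first} and the other \emph{second}. Suppose that two words have
the same vertex and that $i$ is the last index at which they differ.
Their prefixes of length $i$ then have a common vertex, and the smaller
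word is the one whose $i$th letter is first there. The adic
transformation $T$ replaces the shortest nonmaximal prefix of a
sequence by its successor. It is invertible almost everywhere and
preserves $\mu$. When $0$ is always first, it is \eqref{eq:pascal}.

The spectral type of \eqref{eq:pascal} has been in question since the
1980s. Petersen and Schmidt~\cite{PS} excluded nontrivial roots of unity
as eigenvalues. Janvresse and de la Rue~\cite{JR} proved that $T$ is
loosely Bernoulli, and with Velenik~\cite{JRV} they described the
corrections to its untwisted ergodic sums. Vershik~\cite{V11} outlined
an argument for weak mixing; see also~\cite{V15,KL}. M\'ela and
Petersen~\cite[Section~5]{MP} asked for further information about the
spectrum, and in particular whether it is singular. A singular measure
may still have full dimension and polynomially decaying Fourier
coefficients. We show that neither occurs here. The results do not use
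or decide weak mixing.

Write $\T=\mathbb R/\Z$, $e(\theta)=e^{2\pi i\theta}$ and
$Ug=g\circ T^{-1}$. The spectral measure $\sigma_g$ of $g\in L^2(\mu)$
is defined by
\[
 \widehat\sigma_g(k):=\int_\T e(k\theta)\,d\sigma_g(\theta)
 =\langle U^kg,g\rangle\qquad(k\in\Z).
\]

\begin{theorem}\label{thm:main}
For every $p\in(0,1)$ there is $\delta>0$ with the following property.
For every ordering there is a Borel set $E\subset\T$ such that
\[
 \dimH E\le1-\delta,\qquad
 \sigma_g(\T\setminus E)=0\quad\text{for all }g\in L^2(\mu).
\]
\end{theorem}

In particular, the spectrum is purely singular. The next theorem shows
that every nonzero spectral measure has Fourier dimension zero.

\begin{theorem}\label{thm:fourier}
For every $p\in(0,1)$ there is $A<\infty$ with the following property.
For every ordering, a finite measure $\nu$ on $\T$ with
$\widehat\nu(k)=O((\log k)^{-A})$ as $k\to\infty$ is singular to every
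$\sigma_g$. In particular,
\[
 \limsup_{k\to\infty}\,(\log k)^{A}\,|\langle U^kg,g\rangle|=\infty
 \qquad\text{for every nonzero }g\in L^2(\mu).
\]
\end{theorem}

The same estimates apply along individual orbits. A \emph{cylinder
function} is a function of finitely many letters.

\begin{theorem}\label{thm:sums}
For every $p\in(0,1)$ there is $\delta>0$ with the following property.
For every ordering, every cylinder function $f$, Lebesgue almost every
$\theta$ and $\mu$-almost every $\zeta$,
\[
 \sum_{k=0}^{N-1}f(T^k\zeta)\,e(k\theta)=O\bigl(N^{1/2-\delta}\bigr).
\]
\end{theorem}

\subsection{The block estimate and the proof}

The words with a given vertex form a Rokhlin tower, and the values of
a cylinder function along this tower are the coefficients of a
trigonometric polynomial. We prove that these polynomials, suitably
normalized, have exponentially small $L^1$ norms. The $L^1$ norms of
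tower polynomials were used to prove singularity in rank one by
Bourgain~\cite{Bourgain} and Klemes~\cite{Klemes}. For substitutions,
the corresponding criterion is a strict inequality for a Lyapunov
exponent~\cite{BGM,BS}. In our setting the number of towers is
unbounded, and their heights satisfy many additive relations.

A tower polynomial is a sum of phases over lattice paths. We cut the
paths into blocks of a fixed length $L$. Summing over the endpoints of
the blocks costs a factor $L+1$ per block, so we need a gain that beats
a power of $L$. This is the finite-volume strategy of Comets and
Vargas~\cite{CV} for directed polymers. As in Lacoin's
work~\cite{Lacoin}, we detect a path by summing a test function over a
corridor around its mean. In~\cite[Section~2]{CFMZ}, a trigonometric
product converts Fourier biases of a Bernoulli convolution into a gain
that outweighs a polynomial count. Our product of tests has the same
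role.

The phases here are not independent, and two further steps are needed.
First we replace the binomial coefficients by the polynomials
$x^\alpha(1-x)^\beta$, which satisfy only the relations implied by
Pascal's rule. We show that two paths whose polynomials have a
prescribed difference can rarely stay apart for long. The moments of
the tests then factor, for every ordering, and this gives the gain in
one block.

Second, we return to the binomial coefficients. A block has
exponentially many frequencies, but their sizes occupy only $O(L^3)$
dyadic ranges. Along a path, most blocks are therefore independent, in
the sense of Fourier moments, of all but $L^4$ others. This loss is
again polynomial in $L$, and the gain absorbs it.

Section~\ref{sec:cover} derives a Hausdorff cover from an $L^1$ bound.
Sections~\ref{sec:paths} and~\ref{sec:block} prove the block estimate,
and Section~\ref{sec:transfer} transfers it to the towers. The three
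theorems are proved in Section~\ref{sec:closure}.

We write $|(a,b)|=|a|+|b|$, $e_0=(1,0)$ and $e_1=(0,1)$. Inequalities
between lattice points, and the minimum $u\wedge v$, are taken
coordinatewise. Positive constants $c,C$ may depend on $p$ but never on
the ordering.

\section{Tower polynomials and Hausdorff covers}\label{sec:cover}

For a vertex $v=(a,b)$ put
\[
 h(v)=\binom{a+b}{a},\qquad \wt(v)=p^aq^b,
\]
and set $h=0$ outside the nonnegative quadrant. We call $|v|$ the
\emph{level} of $v$. For a word $w$ with vertex $v$, let $\rk w$ be the
number of smaller words with that vertex. If $B_v$ is the cylinder of
the least word, then $\mu(B_v)=\wt(v)$, and the cylinder of $w$ is
$T^{\rk w}B_v$.

Let $f$ depend only on the first $n$ letters. For $|v|=n$, define
\[
 F_v(\theta)=\sum_{w\text{ with vertex }v}f(w)\,e(\theta\rk w),
 \qquad \Phi_v=\wt(v)^{1/2}F_v .
\]
Norms of trigonometric polynomials are taken with respect to Lebesgue
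measure. Thus $\sum_{|v|=n}\|\Phi_v\|_2^2=\|f\|_{L^2(\mu)}^2$.

Let $\tau_v$ be the spectral measure of $\wt(v)^{-1/2}\one_{B_v}$.
The levels of a tower are disjoint, so
\begin{equation}\label{eq:exact}
 \int|Q|^2\,d\tau_v=\|Q\|_2^2
 \quad\text{if the frequencies of $Q$ lie in }[0,h(v)).
\end{equation}
Since $f=\sum_{|v|=n}\sum_wf(w)U^{\rk w}\one_{B_v}$, the triangle
inequality for the spectral projection of a Borel set $S$ gives
\begin{equation}\label{eq:triangle}
 \sigma_f(S)^{1/2}\le
 \sum_{|v|=n}\Bigl(\int_S|\Phi_v|^2\,d\tau_v\Bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:cover}
Let $0<c_0<\log2$. Suppose that
$\|\Phi_v\|_1=O_f(e^{-c_0|v|})$ for every cylinder function $f$. Then
one Borel set of dimension at most $1-c_0/\log2$ carries every spectral
measure.
\end{lemma}

\begin{proof}
Fix $f$, let $|v|=n$, and divide $\T$ into $h=h(v)$ equal arcs $I$.
Applying \eqref{eq:exact} to the Dirichlet kernel centered on $I$ gives
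$\tau_v(I)\le C/h$. Put $M_I=\sup_I|\Phi_v|$. Bernstein's inequality in
$L^1$ gives
\[
 \sum_IM_I\le h\|\Phi_v\|_1+\|d\Phi_v/d\theta\|_1
 \le(1+2\pi)h\|\Phi_v\|_1=O_f(he^{-c_0n}).
\]
Select the arcs with $M_I>1$. There are $O_f(he^{-c_0n})$ of them. On
the other arcs $M_I^2\le M_I$, so these contribute $O_f(e^{-c_0n})$ to
$\int|\Phi_v|^2d\tau_v$.

Let $E_n$ be the union of the selected arcs over the $n+1$ vertices of
level $n$. By \eqref{eq:triangle}, $\sigma_f(\T\setminus E_n)\to0$.
Hence $E_f=\limsup E_n$ carries $\sigma_f$. Since $h\le2^n$, for
$0<s<1$ the $s$th powers of the lengths of the arcs selected at level
$n$ have sum $O_f(n2^{(1-s)n}e^{-c_0n})$. This is summable when
$s>1-c_0/\log2$, so $\dimH E_f\le1-c_0/\log2$.

Let $E$ be the union of the sets $E_f$ over the countably many
indicators of cylinders. The spectral projection of $\T\setminus E$
vanishes on a dense subspace and is therefore zero.
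\end{proof}

\section{Path polynomials and a splitting estimate}\label{sec:paths}

In this section and the next, words are read from the top of a tower
downwards. An ordering then ranks the two steps $e_0,e_1$ that
\emph{leave} each point of $\Z_{\ge0}^2$. We fix an arbitrary such
ordering.

\subsection{The formal block}

Let $x$ be an indeterminate, and put
\[
 y=1-x,\qquad m(u)=x^\alpha y^\beta\quad\text{for }u=(\alpha,\beta).
\]
For a nonzero $R\in\Z[x]$, let $\ord R$ be the largest $u$ such that
$m(u)$ divides $R$.

A \emph{path} is a lattice path with steps $e_0,e_1$. A step has
\emph{digit} $0$ if it is first at its starting point, and digit $1$
otherwise. For a path $\gamma$, define
\[
 \pi(\gamma)=\sum m(u+e_{1-i}),
\]
where the sum is over the steps $u\to u+e_i$ of $\gamma$ with digit $1$.
Thus $\pi$ is additive under concatenation. If $\gamma$ runs from $u$ to
$u'$, then $m(u)$ divides $\pi(\gamma)$ and $\deg\pi(\gamma)\le|u'|$.

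For $0<x<1$, associate with such a path the interval
$[\pi(\gamma),\pi(\gamma)+m(u'))$. The two extensions of $\gamma$ by one
step divide this interval into two parts, with digit $0$ on the left.
The relative position of these intervals does not depend on $x$. If
$d_t$ is the digit of the step that ends at level $t$, then
\begin{equation}\label{eq:code}
 \pi(\gamma)(1/2)=\sum_td_t2^{-t}.
\end{equation}
In particular, $\pi$ is injective on paths with a given starting point
and length.

Put $\ell_\gamma(R)=1$ if some path $\gamma'$ with the same endpoints as
$\gamma$ satisfies $\pi(\gamma')=\pi(\gamma)+R$, and
$\ell_\gamma(R)=0$ otherwise.

Let $\mathcal P_L$ be the additive group of integer polynomials of
degree at most $L$. Its dual is a torus, on which $R$ defines a
character $\chi_R$. Unmarked integrals in this section and the next are
taken over this torus with its Haar probability measure. We write
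$\ell_\gamma[\,\cdot\,]$ for the linear functional on trigonometric
polynomials with $\ell_\gamma[\chi_R]=\ell_\gamma(R)$. Define
\[
 W=\sum_{|u|=L}\wt(u)\Bigl|\sum_{\gamma:\,0\to u}\chi_{\pi(\gamma)}\Bigr|^2 .
\]
Then $W\le\sum_u\wt(u)h(u)^2\le2^L$.

Let $\omega=(u_0,\dots,u_L)$ be the random path from the origin whose
steps are independent and equal $e_0,e_1$ with probabilities $p,q$.
We write $\omega[s,t]$ for its part between levels $s$ and $t$.
Expanding $W$ shows that, for every trigonometric polynomial $Q$,
\begin{equation}\label{eq:bias}
 \int WQ=\E\,\ell_\omega[Q].
\end{equation}

\subsection{Location and splitting}

Let $r\ge4$ be an integer. Call a path \emph{mixed} if it has no $r$
consecutive equal digits.

\begin{lemma}\label{lem:location}
Let $\omega\ne\omega'$ be paths of length $L$ from the origin, and let
$u$ be the last point of their common initial segment. Suppose that
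$\omega$ is mixed and that $R=\pi(\omega')-\pi(\omega)$ has degree less
than $L-r$. Then $R$ has no zero in $(0,1)$, and
\[
 u\le\ord R,\qquad |\ord R|\le|u|+r+1 .
\]
\end{lemma}

\begin{proof}
Since $m(u)$ divides $R$, we have $u\le\ord R$ and $s:=|u|<L-r$. Choose
$j$ with $s+2\le j\le s+r+1$ such that the digits $d_j$ and $d_{s+1}$ of
$\omega$ are equal. Change the last step of $\omega[0,j]$, and let $u'$
be the new endpoint. The interval of the resulting path lies between
$\pi(\omega)$ and $\pi(\omega')$. Thus $|R|\ge m(u')$ on $(0,1)$, and
$\ord R\le u'$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $0\le t\le L-2r$ and $R_1\in\mathcal P_t$. Outside an event of
probability at most $Ce^{-cr}$, depending only on $t$ and $R_1$, every
mixed path $\omega$ has the following property. If $R_2\in\mathcal P_L$
is divisible by $m(u_{t+r})$ and $|R_2(1/2)|<2^{-t-2r}$, then
\begin{equation}\label{eq:split}
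 \ell_\omega(R_1+R_2)
 =\ell_{\omega[0,t+r]}(R_1)\,\ell_{\omega[t+r,L]}(R_2)
 =\ell_\omega(R_1)\,\ell_\omega(R_2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde\omega=(\tilde u_0,\dots,\tilde u_L)$ be the path from the
origin with
\[
 \pi(\tilde\omega)(1/2)=\pi(\omega)(1/2)+R_1(1/2),
\]
if the right side lies in $[0,1)$. We have $R_1(1/2)\in2^{-t}\Z$. By
\eqref{eq:code}, the existence of $\tilde\omega$ and its first $t$ steps
are determined by $\omega[0,t]$, and its later digits are those of
$\omega$. For $s\ge t$ put
\[
 O_s=\pi(\omega[0,s])+R_1-\pi(\tilde\omega[0,s]).
\]
Then $\deg O_s\le s$ and $O_s(1/2)=0$. Call the time $s$ \emph{open} if
$\tilde\omega$ exists, $\tilde u_s\ne u_s$, and $m(u_s\wedge\tilde u_s)$
divides $O_s$. The exceptional event is that all times in $[t,t+r]$ are
open.

We claim that if $s$ is open, then some continuation of $\omega[0,s]$ by
at most four steps ends at a time that is not open. By the symmetry
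between the two letters, we may assume that $u_s=(\alpha,\beta)$ and
$\tilde u_s=(\alpha-k,\beta+k)$ with $k\ge1$.

Suppose that $k\ge2$. Let $\gamma_j$, for $j=0,1,2$, be the continuation
with letters $0^j11$. The corresponding part of $\tilde\omega$ has a
polynomial divisible by $y^{\beta+2}$. If the final time is open, then
$y^{\beta+2}$ divides $O_s+\pi(\gamma_j)$. Now $\pi(\gamma_j)$ lies in
the interval of the path from $u_s$ with letters $0^j1$. These three
intervals are disjoint and have length at least $m(u_s)x^2y$. The outer
two of the numbers $\pi(\gamma_j)$ therefore differ by at least
$m(u_s)x^2y$ throughout $(0,1)$. Their difference is not divisible by
$y^{\beta+2}$, which proves the claim in this case.

Suppose that $k=1$. If different steps are first at $u_s$ and
$\tilde u_s$, then the two paths take different steps, and the step
$e_1$ of $\omega$ makes them meet. Otherwise let $e_i$ be first at both
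points, and put $\lambda=m(e_i)$ and $m_0=m(u_s\wedge\tilde u_s)$. Since
$O_s/m_0$ has degree at most one and vanishes at $1/2$, we have
$O_s=j(x-y)m_0$ for a constant $j$. The digit $0$ gives $O_{s+1}=O_s$,
which is divisible by $\lambda m_0$ only if $j=0$. The digit $1$ gives
$O_{s+1}=(j+\lambda)(x-y)m_0$, which is divisible by $(1-\lambda)m_0$
only if $j=-1$. This completes the proof of the claim. The exceptional
event thus has probability at most
$(1-\min\{p,q\}^4)^{\lfloor r/4\rfloor}$.

Now let $\omega$ be mixed and outside this event, and suppose that
$\pi(\omega')=\pi(\omega)+R_1+R_2$. For $t\le s\le t+r$,
\begin{equation}\label{eq:offset}
 \pi(\omega[0,s])+R_1-\pi(\omega'[0,s])
 =\pi(\omega'[s,L])-\pi(\omega[s,L])-R_2 .
\end{equation}
Evaluate at $1/2$. The left side lies in $2^{-s}\Z$, and the first term
on the right lies in $[0,2^{-s})$. Since $\omega$ is mixed, the value of
$\pi(\omega[s,L])$ lies in $[2^{-s-r},2^{-s}-2^{-s-r}]$. The right side
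therefore has modulus less than $2^{-s}$, and both sides vanish at
$1/2$. Hence $\tilde\omega$ exists and agrees with $\omega'$ up to level
$t+r$, and the polynomial in \eqref{eq:offset} is $O_s$.

The right side of \eqref{eq:offset} is divisible by
$m(u_s\wedge\tilde u_s)$. Some $s\in[t,t+r]$ is not open, so
$\tilde u_s=u_s$ at this time. Then $O_s$ is a constant multiple of
$m(u_s)$ that vanishes at $1/2$, and hence is zero. Having the same
digits, $\omega$ and $\tilde\omega$ coincide from then on. Thus
$\omega'$ passes through $u_{t+r}$, and the polynomials of its two parts
differ from those of $\omega$ by $R_1$ and $R_2$.

Conversely, two such parts can always be concatenated. This proves the
first equality in \eqref{eq:split}. Apply it also to the pairs $(R_1,0)$
and $(0,R_2)$, noting that no time is open when $R_1=0$. This gives the
second equality.
\end{proof}

\section{Test products and the block estimate}\label{sec:block}

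Although $\int W=1$, the function $W$ is small on most of the torus. We
need this fact in a form that involves only frequencies of controlled
size. Let $\mathcal R$ be the set of nonzero polynomials in
$\mathcal P_L$ whose coefficients have modulus at most $4^L$.

\begin{proposition}\label{prop:block}
There are arbitrarily large $L$ such that, for every ordering, some real
trigonometric polynomial $G$ with frequencies in $\mathcal R\cup\{0\}$
satisfies
\[
 G\ge\min\{1,W\},\qquad \int G\le L^{-22}.
\]
\end{proposition}

Let $K$ be a sufficiently large integer, and set
\[
 J=200,\qquad L=(2J+1)K,\qquad D=K^{2/3},\qquad
 r=\lceil(\log K)^2\rceil .
\]
Constants in this section do not depend on $K$. An event is
\emph{negligible} if its probability is $O_B(K^{-B})$ for every $B$,
uniformly in the ordering.

\subsection{The tests}

There are two paths from $z$ to $z+(1,1)$. Let $\phi_z$ be the
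difference of their polynomials, with the sign that makes it positive on
$(0,1)$. If $e_0$ is first at $z$, then
$\phi_z=m(z)(x+dy^2-d'x^2)$ with $d,d'\in\{0,1\}$, and the other case is
symmetric. Hence
\[
 \phi_z/m(z)\in\{x,\ y,\ xy,\ 1-xy\}.
\]
It follows that $z\le\ord\phi_z\le z+(1,1)$, and that
\begin{equation}\label{eq:orders}
 z\wedge z'\le\ord(\phi_z-\phi_{z'})\le z\wedge z'+(6,6)
 \qquad\text{if }\phi_z\ne\phi_{z'}.
\end{equation}
Indeed, if $\phi_z$ and $\phi_{z'}$ have the same order in $y$, then
dividing their difference by this power of $y$ leaves a polynomial in
$x$ with at most six terms. Such a polynomial vanishes to order at most
five at $x=1$. The order in $x$ is treated in the same way.

For $1\le i\le J$, define
\[
 \mathcal C_i=\bigl\{z=(\alpha,\beta):(2i-1)K\le|z|<2iK,\
 \bigl|\beta-q|z|\bigr|\le2D\bigr\},
\]
\[
 \mathcal F_i=\{0\}\cup\{\pm\phi_z:z\in\mathcal C_i\}
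 \cup\{\phi_z-\phi_{z'}:z,z'\in\mathcal C_i\}.
\]
Each corridor $\mathcal C_i$ has $O(KD)$ points. If $i<j$, both
coordinates of a point of $\mathcal C_j$ exceed those of a point of
$\mathcal C_i$ by at least $cK$.

For $z\in\mathcal C_i$, sum the probabilities of the step sequences of
all paths $\gamma$ from level $|z|-2r$ to level $|z|+2r$ that satisfy
$\ell_\gamma(\phi_z)=1$. The starting point is allowed to vary. Call
this sum $\kappa_z$. The correspondence $\gamma\mapsto\gamma'$ shows
that $-\phi_z$ gives the same sum. The paths that pass through $z$ and
then take the appropriate two steps show that $\kappa_z\ge pq$. Define
\[
 A_i=\frac1K\sum_{z\in\mathcal C_i}\kappa_z^{-1}\chi_{\phi_z}.
\]
The equality $\phi_z=\phi_{z'}$ forces $|z-z'|\le2$, so
\begin{equation}\label{eq:haar}
 \int A_i=0,\qquad \int|A_i|^2\le CK^{-1/3}.
\end{equation}
The next lemma shows that $A_i$ behaves like the constant $1$ under the
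weight $W$.

\begin{lemma}\label{lem:tests}
Outside a negligible event, the following hold for $1\le i\le J$ and all
$R^{(1)}\in\mathcal F_1,\dots,R^{(J)}\in\mathcal F_J$:
\begin{align}
 \ell_\omega\bigl(R^{(1)}+\dots+R^{(J)}\bigr)
   &=\prod_{j=1}^J\ell_\omega\bigl(R^{(j)}\bigr),\label{eq:factor}\\
 \ell_\omega[A_i],\ \ell_\omega[\overline{A_i}]
   &=1+O(r^2K^{-1/4}),\label{eq:first}\\
 \ell_\omega[\,|A_i|^2]
   &=\ell_\omega[A_i]\,\ell_\omega[\overline{A_i}]+O(r^2K^{-1/3}).
   \label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Write $u_t=(\alpha_t,\beta_t)$. We may assume that $\omega$ is mixed,
that $|\beta_t-qt|\le D$ for all $t$, and that $\omega$ avoids the
exceptional events of Lemma~\ref{lem:split} for all $t\le L-2r$ and all
$R_1\in\mathcal P_t\cap\bigcup_i\mathcal F_i$. The first condition fails
with probability at most $2L\max\{p,q\}^r$. The second is controlled by
Hoeffding's inequality, and the third involves only polynomially many
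events.

To prove \eqref{eq:factor}, apply Lemma~\ref{lem:split} successively for
$i=1,\dots,J-1$, with
\[
 t=2iK+1,\qquad R_1=R^{(i)},\qquad R_2=\sum_{j>i}R^{(j)}.
\]
Every point $z$ of a later corridor satisfies $z\ge u_{t+r}$, and
$|R_2(1/2)|\le2J\,2^{-(2i+1)K}$. Thus the hypotheses hold.

We next prove \eqref{eq:first}. For $z\in\mathcal C_i$ put
\[
 \xi_z^\pm=\ell_{\omega[|z|-2r,\,|z|+2r]}(\pm\phi_z).
\]
If $\ell_\omega(\pm\phi_z)=1$, the second path agrees with $\omega$ up
to level $|z|-r-1$, by Lemma~\ref{lem:location}. It also agrees with
$\omega$ from level $|z|+2r$ on, by Lemma~\ref{lem:split} with $t=|z|+r$
and $R_2=0$. Hence $\ell_\omega(\pm\phi_z)=\xi_z^\pm$. Fix a sign and put
\[
 Y_t=\sum_{z\in\mathcal C_i,\ |z|=t}\kappa_z^{-1}\xi_z^\pm
 \qquad\bigl((2i-1)K\le t<2iK\bigr).
\]
If $\xi_z^\pm=1$ and $z=(\alpha,\beta)$ has level $t$, then
$m(u_{t-2r})$ divides $\phi_z$. Thus $|\beta_{t-2r}-\beta|\le2r+1$, and
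$0\le Y_t\le Cr$ for every path.

Let $H=\lceil\sqrt K\rceil$, and let $\overline Y_t$ be the conditional
expectation of $Y_t$ given $\omega[0,t-2r-H]$. The conditional law $g$
of $\beta_{t-2r}$ is a shifted binomial law with $H$ trials. By the
definition of $\kappa_z$, the conditional expectation of
$\kappa_z^{-1}\xi_z^\pm$ is a weighted average of the numbers $g(j)$
with $|j-\beta|\le2r+1$. When $u_{t-2r-H}$ satisfies our bound $D$, the
second coordinates of the points of $\mathcal C_i$ at level $t$ cover
the support of $g$. Since $g$ is unimodal, we then have
\[
 |\overline Y_t-1|\le(4r+2)\sum_j|g(j+1)-g(j)|
 \le Cr\max_jg(j)\le CrK^{-1/4}.
\]
Along each residue class of $t$ modulo $H+4r$, the variables
$Y_t-\overline Y_t$ are martingale differences bounded by $Cr$. There
are at most $2\sqrt K$ of them. By Azuma's inequality, their sum has
modulus at most $r^2K^{1/4}$, except with probability $2e^{-cr^2}$.
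Summing over the classes and dividing by $K$ proves \eqref{eq:first}.

For \eqref{eq:second} it suffices to show that
\begin{equation}\label{eq:pair}
 \ell_\omega(\phi_z-\phi_{z'})=\ell_\omega(\phi_z)\,\ell_\omega(-\phi_{z'})
\end{equation}
for all but $O(KDr^2)$ pairs $z,z'\in\mathcal C_i$. We distinguish three
cases.

Suppose first that $z'\ge z+(4r,4r)$. Then
$\ord(\phi_z-\phi_{z'})=\ord\phi_z$. If either side of \eqref{eq:pair}
is nonzero, Lemma~\ref{lem:location} gives a point $u$ of $\omega$ with
$u\le z+(1,1)$ and $|u|\ge|z|-r-1$. For $t=|z|+2$ it follows that
$u_{t+r}\le z+(2r+4,2r+4)\le z'$. Also
$\phi_{z'}(1/2)\le2^{-|z|-8r}$. Lemma~\ref{lem:split} now gives
\eqref{eq:pair}. The case $z\ge z'+(4r,4r)$ is the same.

Suppose next that the coordinates of $z'-z$ have opposite signs and
modulus at least $4r$. Then $\phi_z-\phi_{z'}$ has different signs near
$0$ and near $1$, so the left side of \eqref{eq:pair} vanishes by
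Lemma~\ref{lem:location}. The right side also vanishes, because a path
cannot come within $r+2$ of both points in each coordinate.

In the remaining case, one coordinate of $z'-z$ has modulus less than
$4r$, and one of $z,z'$ is within $4r$ of $z\wedge z'$. Discard the
$O(KD)$ pairs with $\phi_z=\phi_{z'}$. If either side of \eqref{eq:pair}
is nonzero, then Lemma~\ref{lem:location} and \eqref{eq:orders} place
one of $z,z'$ within $O(r)$ of the path. There are $O(Kr)$ choices for
this point and then $O(Dr)$ choices for the other.
\end{proof}

\subsection{The product}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
For $S\subset\{1,\dots,J\}$ put
\[
 \Psi_S=\prod_{i\in S}A_i\prod_{i\notin S}(1-A_i),
\]
so that $\sum_S\Psi_S=1$. The frequencies of $|A_i|^2$ and $|1-A_i|^2$
lie in $\mathcal F_i$. By \eqref{eq:orders}, a nonzero element of
$\mathcal F_i$ has smaller order in $x$ than the nonzero elements of
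$\mathcal F_j$ for $j>i$. Thus $R^{(1)}+\dots+R^{(J)}=0$ only if every
term is zero. The integral of $|\Psi_S|^2$ therefore factors, and
\eqref{eq:haar} gives
\begin{equation}\label{eq:small-haar}
 \int|\Psi_S|^2\le CK^{-|S|/4}.
\end{equation}

Outside a negligible event, \eqref{eq:first} and \eqref{eq:second} give
\[
 \ell_\omega[\,|A_i|^2]=O(1),\qquad
 \ell_\omega[\,|1-A_i|^2]=O(K^{-1/4}),
\]
and $\ell_\omega[\,|\Psi_S|^2]$ factors by \eqref{eq:factor}. For every
path, the modulus of $\ell_\omega[\,|\Psi_S|^2]$ is at most the sum of
the moduli of the coefficients, which is $O(K^{2J})$. Hence
\eqref{eq:bias} gives
\begin{equation}\label{eq:small-bias}
 \int W|\Psi_S|^2\le CK^{-(J-|S|)/4}.
\end{equation}

Now set
\[
 \Psi=\sum_{|S|\ge J/2}\Psi_S,\qquad G=2|\Psi|^2+2W|1-\Psi|^2 .
\]
Since $2|\Psi|^2+2|1-\Psi|^2\ge1$, we have $G\ge\min\{1,W\}$. Apply
\eqref{eq:small-haar} to the terms of $\Psi$, and \eqref{eq:small-bias}
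to the terms of $1-\Psi=\sum_{|S|<J/2}\Psi_S$. For large $K$ this gives
\[
 \int G\le CK^{-J/8}=CK^{-25}\le L^{-22}.
\]
Finally, each frequency of $G$ is a sum of at most $2L+4J$ terms
$\pm m(u)$ with $|u|\le L$. Its coefficients have modulus at most
$(2L+4J)2^L\le4^L$.
\end{proof}

\section{Separated frequencies and exceptional sets}\label{sec:transfer}

We return to the towers. Fix $L$ as in Proposition~\ref{prop:block},
sufficiently large in terms of $p$. From now on constants may depend on
$L$, except in the proof of Lemma~\ref{lem:conflict}.

\subsection{From polynomials to binomial coefficients}

Let $v=(a,b)$ with $|v|\ge L$. The polynomials $m(u)$ with $|u|=L$ form
a basis of $\mathcal P_L$, and $m(u)=m(u+e_0)+m(u+e_1)$. By Pascal's
rule, there is a homomorphism $\Lambda_v:\mathcal P_L\to\Z$ with
\[
 \Lambda_v(m(u))=h(v-u)\qquad(|u|\le L).
\]
Write $(s)_j=s(s-1)\cdots(s-j+1)$. Since
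$h(a-j,b)/h(a,b)=(a)_j/(a+b)_j$, a polynomial $R=\sum_j\rho_jx^j$
satisfies
\begin{equation}\label{eq:PR}
 \Lambda_v(R)=\frac{h(v)}{(|v|)_L}\,P_R(v),\qquad
 P_R(a,b)=\sum_{j=0}^L\rho_j\,(a)_j\,(a+b-j)_{L-j}.
\end{equation}
The integer polynomial $P_R$ has leading homogeneous part
$(a+b)^LR(a/(a+b))$, so it is nonzero when $R$ is nonzero.

Rank the steps leaving $u$ as the letters are ranked at $v-u$, and
arbitrarily if $v-u$ is outside the quadrant. Form $\pi$, $W$ and $G$
for this ordering. Let $W_v(\theta)$ and $G_v(\theta)$ be the results of
substituting $e(\theta\Lambda_v(R))$ for $\chi_R$. Then
$G_v\ge\min\{1,W_v\}$.

Let $w$ have vertex $v$, and let $v_i$ be the vertex of its prefix of
length $i$. Classifying the smaller words by the last index at which
they differ from $w$ gives
\begin{equation}\label{eq:rank}
 \rk w=\sum_{i:\ w_i\text{ is second at }v_i}h(v_i-e_{1-w_i}).
\end{equation}
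If the last $L$ letters of $w$, read backwards, give the path $\gamma$
from the origin, then their contribution to \eqref{eq:rank} is
$\Lambda_v(\pi(\gamma))$. Thus the factor that joins a vertex $v'\le v$
of level $|v|-L$ to $v$ is
\begin{equation}\label{eq:Z}
 Z(v',v)=\wt(v-v')^{1/2}\sum_{\gamma:\,0\to v-v'}
 e\bigl(\theta\Lambda_v(\pi(\gamma))\bigr),
 \qquad |Z(v',v)|^2\le W_v(\theta)\le2^L .
\end{equation}

\subsection{Regular vertices}

We first remove the vertices near which some $P_R$ varies too quickly.

\begin{lemma}\label{lem:regular}
There is a set $\mathcal X\subset\Z^2$, with at most $Cs$ points in every
axis-parallel square of side $s\ge1$, such that for
$v\in\Z^2\setminus\mathcal X$, $u\in\Z^2$ and $R\in\mathcal R$,
\[
 P_R(v)\ne0,\qquad |P_R(u)|\le(1+|u-v|)^{2L}|P_R(v)|.
\]
\end{lemma}

\begin{proof}
Put $(a,b)$ in $\mathcal X$ if, for some $R\in\mathcal R$, one of the
following occurs: $P_R(a,\cdot)$ vanishes identically; it has a complex
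root at distance less than one from $b$; or one of the nonzero
polynomials $\partial_b^kP_R(\cdot,b)$ has a complex root at distance
less than one from $a$. The first condition selects finitely many
columns. The second selects boundedly many points in every other column,
and the third selects boundedly many in every row.

If $Q$ has degree at most $L$ and has no root at distance less than one
from $s$, then factoring $Q$ gives
$|Q^{(k)}(s)|/k!\le\binom Lk|Q(s)|$. Applying this in each variable, we
obtain, for $v\notin\mathcal X$,
\[
 \frac{|\partial_a^j\partial_b^kP_R(v)|}{j!\,k!}
 \le\binom Lj\binom Lk|P_R(v)|.
\]
Taylor's formula gives the result.
\end{proof}

Put $\eta=\min\{p,q\}/4$, and let $n$ be large. Call a vertex $v$ with
$|v|\le n$ \emph{regular} if $v\notin\mathcal X$ and both coordinates
are at least $\eta n$. By \eqref{eq:PR}, a regular vertex satisfies
\begin{equation}\label{eq:large}
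 |\Lambda_v(R)|\ge2^{\eta n}n^{-L}\qquad(R\in\mathcal R).
\end{equation}
Let $v\le v'$ be regular, and put $\Delta=|v'-v|$. Every step of a path
from $v$ to $v'$ multiplies $h$ by at least $(1-\eta)^{-1}\ge e^\eta$.
Also $(|v'|)_L\le(1+\Delta)^L(|v|)_L$. Hence \eqref{eq:PR} and
Lemma~\ref{lem:regular} give
\begin{equation}\label{eq:growth}
 \log|\Lambda_{v'}(R)|\ge\log|\Lambda_v(R)|+\eta\Delta-3L\log(1+\Delta)
 \qquad(R\in\mathcal R).
\end{equation}

Two distinct regular vertices $v,v'$ \emph{conflict} if
$1/3<|\Lambda_v(R)/\Lambda_{v'}(R')|<3$ for some $R,R'\in\mathcal R$.

\begin{lemma}\label{lem:conflict}
In an increasing sequence of regular vertices whose levels differ by at
least $L$, each vertex conflicts with fewer than $L^4$ others.
\end{lemma}

\begin{proof}
For $1\le k\le L+1$, let $s_k(v)$ be the least $s$ such that
\[
 V_s=\operatorname{span}_{\mathbb Q}
 \{R\in\mathcal R:\log|\Lambda_v(R)|\le s\}
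\]
has dimension at least $k$. Given $R\in\mathcal R$, put
$s=\log|\Lambda_v(R)|$ and $k=\dim V_s$. Then $s_k(v)\le s$ and
$V_{s_k(v)}=V_s$. Thus $R$ is a linear combination of $k$ independent
elements of $\mathcal R$, each with $\log|\Lambda_v|\le s_k(v)$. By
Cramer's rule, the coefficients have modulus at most $k!\,4^{Lk}$. For
large $L$ it follows that
\begin{equation}\label{eq:windows}
 s_k(v)\le\log|\Lambda_v(R)|\le s_k(v)+2L^2 .
\end{equation}

Fix a vertex $u$ of the sequence. If $v$ conflicts with $u$, then
\eqref{eq:windows} gives $|s_j(u)-s_k(v)|\le3L^2$ for some $j,k$. Since
\eqref{eq:growth} holds for every $R\in\mathcal R$, it also holds with
$s_k$ in place of $\log|\Lambda(R)|$. Two vertices $v\le v'$ that give
the same pair $(j,k)$ therefore satisfy
\[
 \eta\Delta-3L\log(1+\Delta)\le6L^2 .
\]
As $\log(1+\Delta)\le\sqrt\Delta$, this implies $\Delta\le CL^2$, where
$C$ depends only on $p$. So at most $(L+1)^2(CL+1)<L^4$ vertices
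conflict with $u$.
\end{proof}

\subsection{The exceptional set}

Let $1\le N\le n/(2L)$. A \emph{skeleton} is a sequence of vertices
$v_0\le\dots\le v_N$ with $|v_j|=n-(N-j)L$. It is \emph{admissible} if
at most $N/L$ of $v_1,\dots,v_N$ are not regular. Put
$M=\lceil N/L^5\rceil$.

\begin{proposition}\label{prop:exceptional}
For all large $n$ there is a Borel set
$\mathcal E=\mathcal E_{n,N}\subset\T$ such that every admissible
skeleton satisfies
\begin{equation}\label{eq:product}
 \prod_{j=1}^N|Z(v_{j-1},v_j)|\le L^{-3N}\qquad(\theta\notin\mathcal E).
\end{equation}
Moreover, there is $C_1=C_1(p)$ such that every finite measure $\nu$ on
$\T$ satisfies
\begin{equation}\label{eq:exceptional}
 \nu(\mathcal E)\le nL^{-M}\nu(\T)
 +nC_1^M\sup_{|k|\ge2^{\eta n/2}}|\widehat\nu(k)|.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the family of sets of $M$ pairwise nonconflicting
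regular vertices that lie on a common skeleton. Such a set is determined
by a vertex $v_0$ and two nondecreasing sequences of $M$ integers in
$[0,NL]$. Hence
\[
 \#\mathcal V\le n\binom{NL+M}{M}^2
 \le n\bigl(e(L^6+1)\bigr)^{2M}\le nL^{13M}.
\]
Let $\mathcal E$ be the set of $\theta$ for which some $V\in\mathcal V$
has $W_v(\theta)>L^{-8}$ at all of its vertices. Then
\begin{equation}\label{eq:majorant}
 \one_{\mathcal E}\le L^{8M}\sum_{V\in\mathcal V}\prod_{v\in V}G_v .
\end{equation}

A frequency of one of these products has the form
$\sum_{v\in V}\Lambda_v(R_v)$ with $R_v\in\mathcal R\cup\{0\}$. The
moduli of any two nonzero terms differ by a factor of at least three.
Unless all $R_v$ vanish, the sum therefore has modulus at least half
that of its largest term. By \eqref{eq:large}, this is at least
$2^{\eta n/2}$. In particular, the constant term of the product is the
product of the Haar integrals of the corresponding polynomials $G$, and
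is at most $L^{-22M}$. Only finitely many orderings of a block exist, so
the sum of the moduli of the coefficients is at most $C^M$. Integrating
\eqref{eq:majorant} proves \eqref{eq:exceptional}.

Now let $\theta\notin\mathcal E$, and take an admissible skeleton.
Fewer than $N/L$ of its regular vertices have $W_v(\theta)>L^{-8}$.
Otherwise Lemma~\ref{lem:conflict} and a greedy choice would give $M$ of
them without conflicts. By \eqref{eq:Z}, the product in
\eqref{eq:product} is at most
\[
 L^{-4(N-2N/L)}\bigl(2^{L/2}\bigr)^{2N/L}\le L^{-3N}.\qedhere
\]
\end{proof}

\section{Exponential decay and the spectral estimates}\label{sec:closure}

The prefixes of a sequence in $X$ determine a skeleton. We show that it
is usually admissible, and then sum over skeletons.

\begin{lemma}\label{lem:admissible}
The sequences with an inadmissible skeleton have measure at most
$Ce^{-cN}$.
\end{lemma}

\begin{proof}
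Since $|v_0|\ge n/2$, both coordinates of $v_0$ are at least $\eta n$
except with probability $Ce^{-cn}$. It remains to bound the number of
visits to $\mathcal X$ in the next $NL$ steps.

From any starting vertex, at most $C2^k$ points of $\mathcal X$ can be
reached at times in $[2^k,2^{k+1})$. Each is reached with probability at
most $C2^{-k/2}$. The expected number of visits in $H$ steps is thus at
most $C\sqrt H$. Fix $H$ so that this is at most $H/(4L^2)$, and divide
the $NL$ steps into groups of $H$. The conditional expectations of the
numbers of visits in the groups have sum at most $N/(4L)+C$. By Azuma's
inequality, the total exceeds $N/L$ with probability at most $Ce^{-cN}$.
\end{proof}

Let $f$ be a cylinder function with $|f|\le1$, and let $n$ be so large
that $f$ depends only on the first $\lfloor n/2\rfloor$ letters. For
$|v|=n$, write $\Phi_v=\Phi_v^{\rm a}+\Phi_v^{\rm b}$, where
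$\Phi_v^{\rm a}$ is the contribution of the words with an admissible
skeleton. Then
\begin{equation}\label{eq:L2}
 \|\Phi_v^{\rm a}\|_2\le1,\qquad \|\Phi_v^{\rm b}\|_2\le Ce^{-cN}.
\end{equation}
By \eqref{eq:rank} and \eqref{eq:Z},
\[
 \Phi_v^{\rm a}=\sum\Phi_{v_0}\prod_{j=1}^NZ(v_{j-1},v_j),
\]
where the sum is over the admissible skeletons that end at $v$. There
are at most $(L+1)^N$ of these. Proposition~\ref{prop:exceptional} gives
\begin{equation}\label{eq:pointwise}
 |\Phi_v^{\rm a}(\theta)|^2\le
 L^{-2N}\sum_{u\le v,\ |u|=n-NL}|\Phi_u(\theta)|^2
 \qquad(\theta\notin\mathcal E_{n,N}).
\end{equation}
The last sum has integral at most one with respect to Lebesgue measure.
Since $h(u)\le h(v)$, the same holds for $\tau_v$ by \eqref{eq:exact}.

\begin{proposition}\label{prop:L1}
There is $c_0=c_0(p)>0$ such that, for every ordering and every cylinder
function $f$,
\[
 \|\Phi_v\|_1=O_f\bigl(e^{-c_0|v|}\bigr).
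\]
\end{proposition}

\begin{proof}
We may assume that $|f|\le1$. Take $n=|v|$ and
$N=\lfloor n/(2L)\rfloor$. By \eqref{eq:exceptional}, the Lebesgue
measure of $\mathcal E$ is at most $nL^{-M}$. Use \eqref{eq:pointwise}
outside $\mathcal E$, and the Cauchy--Schwarz inequality on
$\mathcal E$. With \eqref{eq:L2}, this gives
\[
 \|\Phi_v\|_1\le L^{-N}+(nL^{-M})^{1/2}+Ce^{-cN}.
\]
Since $L$ is fixed and $M\ge N/L^5$, each term decays exponentially in
$n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decrease $c_0$ if necessary so that $c_0<\log2$, and apply
Lemma~\ref{lem:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Now take $N=\lceil B\log n\rceil$, where $B$ is large in terms of $p$,
and write $\mathcal E_n=\mathcal E_{n,N}$. For every cylinder function
with $|f|\le1$, equations \eqref{eq:exact}, \eqref{eq:triangle},
\eqref{eq:L2} and \eqref{eq:pointwise} give
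\[
 \sigma_f(\T\setminus\mathcal E_n)^{1/2}
 \le(n+1)\bigl(L^{-N}+Ce^{-cN}\bigr)\longrightarrow0 .
\]
By density, $\sigma_g(\T\setminus\mathcal E_n)\to0$ for every
$g\in L^2(\mu)$.

For large $B$ we also have $nL^{-M}\to0$. Once $B$ is fixed,
$nC_1^M=O(n^{A-1})$ for some $A=A(p)$. If
$\widehat\nu(k)=O((\log k)^{-A})$, then the supremum in
\eqref{eq:exceptional} is $O(n^{-A})$, so $\nu(\mathcal E_n)\to0$. Hence
$\nu$ is singular to $\sigma_g$. A nonzero measure is not singular to
itself, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Decrease $c_0$ so that $e^{-c_0}\ge\max\{p,q\}$. By
Proposition~\ref{prop:L1}, the series
$\sum_ue^{c_0|u|/2}\|\Phi_u\|_1$ converges. For almost every $\theta$ we
therefore have
\[
 |F_u(\theta)|\le C_{f,\theta}\,e^{-c_0|u|/2}\,\wt(u)^{-1/2}
\]
whenever $F_u$ is defined. The right side is nondecreasing in $u$.

Let $|v|=n$. As in \eqref{eq:rank}, an initial segment of the tower of
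$v$ is a union of at most $n$ sets, each consisting of all words with
some vertex $u\le v$ followed by a fixed suffix. The sum of
$f(w)e(\theta\rk w)$ over such a set has modulus $|F_u(\theta)|$, or is
$O_f(1)$ if $|u|$ is too small for $F_u$ to be defined. The sum over any
interval of the tower is consequently
\begin{equation}\label{eq:interval}
 O_{f,\theta}\bigl(ne^{-c_0n/2}\,\wt(v)^{-1/2}\bigr).
\end{equation}

Put $H_p=-p\log p-q\log q$, and let $v_n$ be the vertex of the prefix of
$\zeta$ of length $n$. Almost surely,
\[
 h(v_n)=e^{nH_p+o(n)},\qquad \wt(v_n)=e^{-nH_p+o(n)}.
\]
The probability that fewer than $h(v_n)/n^2$ words follow this prefix in
its tower is at most $n^{-2}+(n+1)\max\{p,q\}^n$, which is summable. For
almost every $\zeta$ and all large $N$, the first $N$ points of the
orbit thus form an interval of the tower of $v_n$, with
$n=(1+o(1))H_p^{-1}\log N$. By \eqref{eq:interval}, the twisted sum has
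modulus at most $N^{1/2-c_0/(2H_p)+o(1)}$. Since $H_p<1$, we may take
$\delta=c_0/2$.
\end{proof}

\end{document}
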